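\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rank}{rank}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title{Todd classes of Pl\"ucker cones without Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A local ring is called a \emph{Roberts ring} when the Riemann-Roch map takes
the class of the ring to its fundamental cycle. Kurano and Singh proved that
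the affine cone over the Grassmann variety $G_d(n)$ gives a Roberts ring
exactly when $G_d(n)$ is a projective space, $G_2(4)$, or $G_3(6)$. In this
note we give a short proof of their theorem, over any field, which does not
require knowing the Chow ring of $G_d(n)$. Necessity comes from two
coefficients of a power series in one variable, and sufficiency from the
Whitney sum formula.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $M$ and $N$ are finitely generated modules of finite projective
dimension over a local ring $A$, and that their tensor product has finite
length. The vanishing problem, which goes back to Serre \cite{Se}, asks whether
the intersection multiplicity
$$
\chi(M,N)=\sum_{i\ge 0}(-1)^i\,\ell\bigl(\Tor_i^A(M,N)\bigr)
$$
is zero when $\dim M+\dim N<\dim A$. Roberts \cite{Ro1} showed that it is,
provided that $A$ is a quotient of a regular local ring $S$ for which the
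Riemann-Roch map satisfies
$$
\tau_{A/S}([A])=[\Spec A]_{\dim A}.
$$
Following Kurano \cite{Ku2}, one then calls $A$ a \emph{Roberts ring}.

Fix a field $K$. We write $G_d(n)$ for the Grassmann variety of
$d$-dimensional subspaces of $K^n$, and $A_d(n)$ for the local ring at the
vertex of the cone over its Pl\"ucker embedding. Our purpose is to give a
simpler proof of the main theorem of \cite{KS}:

\begin{theorem}[Kurano--Singh]\label{main}
Let $1\le d\le n-1$. The ring $A_d(n)$ is a Roberts ring in the following
cases, and in no others:
\begin{enumerate}
\item $d=1$ or $d=n-1$;
\item $(d,n)=(2,4)$ or $(d,n)=(3,6)$.
\end{enumerate}
\end{theorem}

The only earlier proof known to us is the original one. It starts from Kurano's
description \cite{Ku1} of the Riemann-Roch map of a cone, expands Chern
characters and Todd classes through degree four, and uses the Schubert basis
and Pieri's formula to decide which terms survive modulo the hyperplane class.
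For $A_3(6)$ it also needs the Gorenstein property, the behavior of $\tau$
under duality, and the surjectivity of multiplication by the hyperplane class
in six degrees.

We keep only the first step, for which a short proof is included in
\S\ref{background}. We then pull the Todd class back to a single auxiliary
variety, on which the universal subbundle has Chern roots $x,-x,0,\dots,0$.
There the Roberts property forces
$$
g(2x)=g(x)^{n-2d+4},\qquad\text{where}\quad g(x)=\frac{e^x-2+e^{-x}}{x^2}.
$$
The coefficient of $x^2$ gives $n=2d$, and that of $x^4$ gives $d\le 3$.
Conversely, when $n=2d\le 6$ the Whitney formula kills all products of Chern
classes on the punctured cone, and this settles $A_2(4)$ and $A_3(6)$ together.
In \S\ref{pfaff} the same auxiliary variety yields the theorem of \cite{KS} on
Pfaffian rings, without induction.

The ingredients have precedents. The obstructions in codimensions two and four
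are those found in \cite{KS}; what changes is how they are computed and shown
to be nonzero. For $d=2$, Lyle \cite[\S 6]{Ly} has recently computed
Riemann-Roch classes on the punctured cone, whose rational Chow ring is then
generated by one element. Our auxiliary variety is Jouanolou's affine bundle
over a projective space \cite{Jo}, and it lies over the algebraic quaternionic
projective space of Panin and Walter \cite{PW}. The calculation on it parallels
Hirzebruch's calculation of the Pontryagin classes of quaternionic projective
space \cite{Hi}. Finally, the problem resembles that of the stable
parallelizability of homogeneous spaces \cite{SW, SZ}, where restriction to a
smaller space is a standard method. The pairs $(2,4)$ and $(3,6)$ are
exceptional there too, for oriented real Grassmannians \cite{SZ}. No result
from the papers in this paragraph is used in our proof.

\section{Background}\label{background}

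All Chow groups $A_*(-)$ have rational coefficients, and varieties are
integral. If $U$ is a smooth variety over $K$, then $T_U$ is its tangent bundle
and $\CH(U)$ is its Chow ring, graded by codimension, with identity $1=[U]$.

\subsection*{Roberts rings}

Let $C$ be an affine variety over $K$, and let $\tau(C)\in A_*(C)$ be the image
of $[\cO_C]$ under the Riemann-Roch map. We use two general properties of this
class; see \cite[Chapter 18 and \S 20.1]{Fu}, and \cite{Ku2, Ro2} for the
independence of $S$.
\begin{enumerate}
\item[(a)] The restriction of $\tau(C)$ to a smooth open subset $U$ is the Todd
class $\td(T_U)$.
\item[(b)] If $A$ is the local ring of $C$ at a closed point, then
$\tau_{A/S}([A])$ is the same for every $S$, and it is the image of $\tau(C)$
under the localization map $A_*(C)\to A_*(A)$.
\end{enumerate}

\subsection*{Affine cones}

Let $R$ be a graded domain of positive dimension, generated over $R_0=K$ by
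finitely many linear forms. Let $C=\Spec R$, let $\m\in C$ be the vertex, and
put $A=R_\m$. The next lemma is essentially due to Kurano \cite{Ku1}.

\begin{lemma}\label{cone}
Let $U$ be a nonempty smooth open subset of $C$. If $A$ is a Roberts ring, then
$\td(T_U)=1$. The converse holds if $U=C\setminus\{\m\}$.
\end{lemma}

\begin{proof}
By (a) and (b), the class $\tau(C)-[C]$ maps to $\td(T_U)-1$ in $A_*(U)$, and
to $\tau_{A/S}([A])-[\Spec A]$ in $A_*(A)$. So it is enough to show that
$A_*(C)$ injects into $A_*(A)$ and into $A_*(C\setminus\{\m\})$.

The kernel of the first map is spanned by the classes of subvarieties $Z$ that
miss the vertex. For such a $Z$, the closed subscheme
$\{(s,z)\mid sz\in Z\}$ of $\mathbb A^1\times C$ is isomorphic to
$\mathbb G_m\times Z$ by $(s,z)\mapsto(s,sz)$. Its fiber over $s=1$ is $Z$ and
its fiber over $s=0$ is empty, so $[Z]=0$.

The kernel of the second map is spanned by the class of the vertex. This class
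is zero: on the cone over a closed point of $\Proj R$, the divisor of a nonzero
linear form is a positive multiple of the vertex.
\end{proof}

\section{Vector bundles}

We recall what is needed from \cite[\S 3.2]{Fu}. The total Chern class $c$ and
the Todd class commute with pullback and are multiplicative in exact sequences,
and $c_i(E)=0$ for $i>\rank E$. The Chern character is multiplicative on tensor
products, and $\td(E^\vee\otimes F)$ is a polynomial in the Chern classes of
$E$ and $F$. With $c_i=c_i(E)=(-1)^ic_i(E^\vee)$, one has
\begin{align}
\ch(E)&=\rank E+c_1+\tfrac12(c_1^2-2c_2)+\cdots,\label{ch}\\
\td(E)&=1+\tfrac12c_1+\tfrac1{12}(c_1^2+c_2)+\tfrac1{24}c_1c_2+\cdots.
\label{td}
\end{align}
A line bundle $L$ with $c_1(L)=x$ has Todd class $x/(1-e^{-x})$. Therefore
\begin{equation}\label{g}
\td(L\oplus L^\vee)^{-1}=g(x)=\frac{e^x-2+e^{-x}}{x^2}
=1+\frac{x^2}{12}+\frac{x^4}{360}+\cdots.
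\end{equation}

\section{Grassmannians}\label{grass}

Let $U\subset\wedge^dK^n$ be the variety of nonzero decomposable vectors, that
is, the cone over $G=G_d(n)$ with its vertex removed. Let
$$
0\to\cS\to\cO_U^{\,n}\to\cQ\to 0
$$
be the pullback to $U$ of the universal sequence on $G$, so that $\cS$ has rank
$d$. The tangent bundle of $G$ pulls back to $T=\cS^\vee\otimes\cQ$, by
\cite[B.5.8]{Fu}. Now $U$ is the complement of the zero section in the
determinant of the universal subbundle. Hence $U$ is smooth, and both
$\wedge^d\cS$ and the relative tangent bundle of $U\to G$ are trivial. It
follows that $c_1(\cS)=0$ and $\td(T_U)=\td(T)$. By Lemma~\ref{cone},
$$
A_d(n)\text{ is a Roberts ring}\quad\Longleftrightarrow\quad
\td(T)=1\text{ in }\CH(U).
$$

\begin{proof}[Proof of Theorem~\ref{main}]
For $d=1$ and for $d=n-1$ the cone is an affine space, so $T_U$ is trivial and
$\td(T)=1$.

Let $(d,n)$ be $(2,4)$ or $(3,6)$. Then $c(\cS)=1+a+b$, where $a=c_2(\cS)$ and
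$b=c_3(\cS)$, and the Whitney formula gives
$$
c(\cQ)=(1+a+b)^{-1}=1-a-b+a^2+2ab+(b^2-a^3)+\cdots.
$$
Since $\rank\cQ\le 3$, the terms of degrees $4$, $5$ and $6$ vanish, whence
$a^2=ab=b^2=0$. Being a polynomial in $a$ and $b$, the class $\td(T)$ thus has
no terms of degree greater than three. Moreover, modulo terms of degree at
least three, \eqref{ch} gives
$$
\ch(T)=\ch(\cS^\vee)\ch(\cQ)\equiv(d-a)(d+a)\equiv d^2.
$$
So $c_1(T)=c_2(T)=0$, and $\td(T)=1$ by \eqref{td}.

To exclude all other pairs $(d,n)$ we use the following construction, which is
carried out below.

\begin{lemma}\label{test}
Let $2\le d\le n-2$. There are a smooth variety $Y$, a morphism
$\varphi\colon Y\to U$, and a line bundle $L$ on $Y$ such that
$$
\varphi^*\cS\cong L\oplus L^\vee\oplus\cO_Y^{\,d-2}
\qquad\text{and}\qquad c_1(L)^{n-d}\ne 0\ \text{ in }\CH(Y).
$$
\end{lemma}

Let $2\le d\le n-2$, and put $x=c_1(L)$. Apart from trivial summands,
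$\varphi^*(\cS^\vee\otimes\cS)$ consists of $L^{\otimes2}\oplus
(L^{\otimes2})^\vee$ and $2d-4$ copies of $L\oplus L^\vee$. From \eqref{g} and
the exact sequence $0\to\cS^\vee\otimes\cS\to(\cS^\vee)^{\oplus n}\to T\to0$
we obtain
\begin{equation}\label{key}
\varphi^*\td(T)=\frac{g(2x)}{g(x)^{n-2d+4}}=1+\frac{2d-n}{12}\,x^2+\cdots.
\end{equation}
Suppose that $\td(T)=1$. As $x^2\ne0$, we get $n=2d$, and then $g(2x)=g(x)^4$.
In degree four this reads
$$
\frac{16}{360}\,x^4=\Bigl(\frac4{360}+\frac6{144}\Bigr)x^4
=\frac{19}{360}\,x^4.
$$
Thus $x^4=0$. Since $x^d=x^{n-d}\neq0$, we conclude that $d\le3$, so $(d,n)$ is
$(2,4)$ or $(3,6)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{test}]
Let $r$ be whichever of $n-d+1$ and $n-d+2$ is even. Choose subspaces
$V\oplus W\subseteq K^n$ with $\dim V=r$ and $\dim W=d-2$, a generator $w$ of
$\wedge^{d-2}W$, and a nondegenerate alternating form $\omega$ on $V$. Let
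$\PP$ be the projective space of lines in $V$, and set
$$
Y=\{([u],[v])\in\PP\times\PP\mid\omega(u,v)\ne0\},\qquad
\varphi([u],[v])=\frac{u\wedge v\wedge w}{\omega(u,v)}.
$$
The last expression is unchanged when $u$ or $v$ is rescaled. It is nonzero
because $\omega(u,v)\ne0$ forces $u$ and $v$ to be independent. So $\varphi$ is
a morphism to $U$. If $L$ and $L'$ are the tautological line bundles of the two
factors, then $\varphi^*\cS=L\oplus L'\oplus(W\otimes\cO_Y)$, and $\omega$
identifies $L'$ with $L^\vee$ on $Y$.

Put $x=c_1(L)$ and $y=c_1(L')$, so that
$\CH(\PP\times\PP)=\QQ[x,y]/(x^r,y^r)$. The complement $D$ of $Y$ is a divisor
of class $-(x+y)$. It is also the projective bundle of lines in $L^\perp$ over
the first factor, with tautological bundle $L'$. Hence the ring $\CH(D)$ is
generated by the restrictions of $x$ and $y$, by \cite[Theorem 3.3]{Fu}. By the
projection formula, its pushforward to $\PP\times\PP$ is the ideal $(x+y)$. The
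excision sequence \cite[Proposition 1.8]{Fu} now gives
$\CH(Y)=\QQ[x]/(x^r)$, and $r>n-d$.
\end{proof}

\begin{remark}
We have $\varphi^*c_2(\cQ)=x^2$, and for $n=2d$ the series \eqref{key} begins
$1-x^4/120$. This agrees with the classes $\frac{2d-n}{12}c_2(\cQ)$ and
$-\frac1{120}c_2(\cQ)^2$ obtained in \cite[\S 4]{KS}.
\end{remark}

\section{Pfaffian ideals}\label{pfaff}

We close with a second use of $Y$. For $2\le 2m\le n$, let $B_m(n)$ be the
local ring at the origin of the variety $C\subset\wedge^2K^n$ of alternating
matrices of rank less than $2m$. As is well known, the ideal of $C$ is
generated by the Pfaffians of size $2m$.

\begin{theorem}[{\cite[\S 5]{KS}}]
The ring $B_m(n)$ is a Roberts ring exactly when $m=1$ or $n=2m$.
\end{theorem}

\begin{proof}
In these two cases $B_m(n)$ is a field or a hypersurface, and complete
intersections are Roberts rings \cite{Ro1, Ku2}.

Conversely, let $B_m(n)$ be a Roberts ring with $m\ge2$, and put $d=2m-2$. The
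matrices of rank $d$ form an open subset $U'$ of $C$. Sending a matrix to its
image identifies $U'$ with an open subset of the total space of the second
exterior power of the universal subbundle on $G_d(n)$. Thus $U'$ is smooth, and
$T_{U'}$ is an extension of $\cS^\vee\otimes\cQ$ by $\wedge^2\cS$, where the
universal bundles are now pulled back to $U'$.

In the notation of the proof of Lemma~\ref{test}, choose $\eta\in\wedge^2W$ of
rank $d-2$, and define $\psi\colon Y\to U'$ by
$$
\psi([u],[v])=\frac{u\wedge v}{\omega(u,v)}+\eta.
$$
Then $\psi$ and $\varphi$ induce the same map to $G_d(n)$, and
$\psi^*(\wedge^2\cS)$ is the sum of a trivial bundle and $d-2$ copies of
$L\oplus L^\vee$. Lemma~\ref{cone} and \eqref{key} give
$$
1=\psi^*\td(T_{U'})=\frac{g(2x)}{g(x)^{n-d+2}}
=1+\frac{2m-n}{12}\,x^2+\cdots.
$$
Since $x^2\ne0$, it follows that $n=2m$.
\end{proof}

\end{document}
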